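\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}[1]{\#\mathrm{P}_{#1}}
\newcommand{\FCP}[1]{\mathrm{FP}_{#1}^{\#\mathrm{P}_{#1}}}
\newcommand{\mchi}{\chi^*}
\newcommand{\DEGREE}{\mbox{\sc Degree}}
\newcommand{\MEULER}{\mbox{\sc Euler}^*_{\R}}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Counting Complexity of the Degree and the Euler
Characteristic:\\ A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.\quad}
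B\"urgisser and Cucker showed that, in the Blum-Shub-Smale model, the
modified Euler characteristic of semialgebraic sets is $\FCP{\R}$-complete
and the geometric degree of complex algebraic sets is $\FCP{\C}$-complete.
We give a short common proof of these two theorems. Each invariant is written
as a signed count of the regular preimages of a generic point under explicit
rational maps. This count remains bounded at nongeneric points, so one may
average it over an exponentially large grid and round. No generic point is
ever constructed, and neither effective quantifier elimination nor witness
sequences are needed. The completeness of the two problems in the Turing model
follows from the same reductions.
}\end{quote}

\section{Introduction}

The classes $\CP{\R}$ and $\CP{\C}$ carry Valiant's theory of counting over to
the machines of Blum, Shub, and Smale~\cite{BSS}. The real class was introduced
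by Meer~\cite{Meer}. B\"urgisser and Cucker~\cite{BC} proved that these classes
capture the complexity of two geometric invariants. With respect to Turing
reductions, computing the degree of a complex algebraic set is complete in
$\FCP{\C}$, and computing the modified Euler characteristic of a semialgebraic
set is complete in $\FCP{\R}$. The goal of this paper is a simpler proof of
both statements, for arbitrary complex or real input coefficients. They are
Theorems~\ref{th:degree} and~\ref{th:euler} below.
\medskip

\noindent
{\bf 1. Generic choices}\qquad
Both invariants can be found by counting points after a generic choice, such as
that of a linear section or a Morse function. The difficulty is that a
deterministic machine has to make this choice. In~\cite{BC}, genericity is
expressed by a short first order formula. Renegar's bounds for quantifier
elimination~\cite{Ren} and an extension of Koiran's
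method~\cite{Koi97,Koi99} then yield a \emph{partial witness sequence}, a list
of huge integer points most of which are generic. For the degree, finding the
formula requires a topological characterization of transversality. For the
Euler characteristic, one first reduces to a smooth hypersurface through a
projective closure and a double cover. Both hardness proofs use Koiran's
theorems on the dimension problem.

The method was later developed into the theory of generic parsimonious
reductions~\cite{BCL,BL}, which still rests on partial witness sequences.
Recent work places point counting, degrees, and Euler characteristics in the
counting hierarchy~\cite{AGS,AGOS,Mei}. Those are upper bounds in the Turing
model, of a different kind from the completeness results considered here.
\medskip

\noindent
{\bf 2. Averaging}\qquad
A counting oracle can try exponentially many choices at once. If almost all of
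them give the right integer, and the others give integers that are not too
large, then the mean determines the answer. The obstacle is that a single bad
choice may produce infinitely many solutions and spoil the sum. We avoid this
by counting only solutions with nonzero Jacobian. One dimension count then
bounds both their number and the proportion of bad choices.

It remains to express the invariants through such solutions. By inclusion and
exclusion we pass to \emph{open} sets, which are smooth whatever the input
polynomials are. The Euler characteristics of these sets are read off from the
fibres of
$$
 x\mapsto x-\frac{\nabla q(x)}{q(x)}\quad\mbox{over $\R$},\qquad
 t\mapsto\Big(\frac{t_j\,\partial_jq(t)}{q(t)}\Big)_{j}\quad\mbox{over $\C$},
$$
where $q$ is a product of input polynomials. The degree is the first nonzero
Euler characteristic of a generic linear section, so the dimension need not be
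known in advance. For hardness we replace the dimension theorems by two direct
tests for finiteness.
\medskip

\noindent
{\bf 3. Sources of the ideas}\qquad
The use of critical points together with inclusion-exclusion follows~\cite{BC}.
Our real formula is a variant of the Morse theory of routing
functions~\cite{CHHS,BSW}. The complex formula belongs to the circle of
Varchenko's conjecture~\cite{OT,Sil} and is essentially a special case of
theorems of Franecki and Kapranov~\cite{FK} and of Huh~\cite{Huh}. We include a
short proof of it, modelled on Milnor's use of curve
selection~\cite[\S4]{MilS}. The dimension count is a crude form of Perron's
theorem on algebraic dependence~\cite{Per}. Replacing a random choice by a
count is the idea behind $\mathsf{BPP}\subseteq\mathsf{PP}$~\cite{Gill}, and
fibre counts at random grid points appear, in the Turing model, in recent work
on Schubert coefficients~\cite{HY}. What we contribute is the averaging
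argument as a replacement for witness sequences, and the reductions that make
it applicable.
\medskip

\noindent
{\bf 4. Organization of the paper}\qquad
Section~\ref{se:prelim} fixes the definitions and lists the textbook facts that
we use. Section~\ref{se:average} contains the averaging argument and
Section~\ref{se:top} a form of the Poincar\'e-Hopf theorem. The two
completeness theorems are proved in Sections~\ref{se:degree}
and~\ref{se:euler} and transferred to the Turing model in
Section~\ref{se:turing}. No result of~\cite{BC} is used. We do not revisit the
further results of that paper on Betti numbers and on the unmodified Euler
characteristic.

\section{Preliminaries}\label{se:prelim}

\subsection{Machines and counting classes}

Throughout, $\K$ is $\R$ or $\C$, and $[n]=\{1,\ldots,n\}$. We refer
to~\cite{BCSS} for machines over $\K$. A function
$\varphi\colon\K^\infty\to\N\cup\{\infty\}$ is in $\CP{\K}$ if, for some
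polynomial time machine and some polynomial $p$, the value $\varphi(u)$ at
$u\in\K^n$ is the number of $y\in\K^{p(n)}$ such that $(u,y)$ is accepted.
Shorter witnesses are padded with zeros. The class $\FCP{\K}$ consists of the
functions computable in polynomial time with oracles in $\CP{\K}$. A problem in
this class is \emph{complete for Turing reductions} if, used as an oracle, it
allows one to compute every function of the class in polynomial time. It is
enough to check this for the functions in $\CP{\K}$.

Polynomials are given in sparse encoding with binary exponents. Their values,
and those of their first and second derivatives, are computable in polynomial
time by repeated squaring. A \emph{basic semialgebraic set} is given by one
equation and finitely many strict inequalities. Several real equations are
merged into one by summing squares.

The following is the usual Cook-Levin argument, arranged so as to preserve the
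number of solutions.

\begin{lemma}\label{le:cook}
Let $\varphi\in\CP{\K}$. From $u$ one can compute in polynomial time a
description of a set with exactly $\varphi(u)$ points, which is algebraic if
$\K=\C$ and basic semialgebraic if $\K=\R$.
\end{lemma}

\begin{proof}
Unroll the computation on $(u,y)$ into a circuit of polynomial size with gates
$+,-,\times$ and test gates (cf.~\cite[Ch.~18]{BCSS}), removing divisions by
keeping numerators and denominators. Take variables for $y$ and for the gates,
write one equation for each arithmetic gate, and require the output to be~$1$.
For a test gate with argument $z$ and value $s$ take a further variable $w$.
Over $\R$ we have $s=\sgn z$, and we write
$$
 z=sw,\qquad s^3=s,\qquad (1-s^2)(w-1)=0,\qquad w>0 .
$$
Over $\C$ we have $s=0$ if $z=0$ and $s=1$ otherwise, and we write
$$
 s=zw,\qquad (1-s)z=0,\qquad (1-s)w=0 .
$$
In both cases each $z$ admits exactly one pair $(s,w)$, and $s$ has the intended
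value. So the solutions correspond bijectively to the accepted~$y$.
\end{proof}

\subsection{Algebraic and semialgebraic sets}\label{se:sets}

The \emph{degree} of an algebraic set $Z\subseteq\C^n$ of dimension $d\ge0$ is
the sum of the degrees of its $d$-dimensional irreducible components, and
$\deg\emptyset=0$. A generic affine subspace of dimension $k$ misses $Z$ if
$k<n-d$, and it meets $Z$ in exactly $\deg Z>0$ points if $k=n-d$
(cf.~\cite[\S5A]{Mum}).

The \emph{modified Euler characteristic} $\mchi$ is the integer valued function
on semialgebraic sets that is additive on disjoint unions and agrees with the
Euler characteristic $\chi$ on compact sets~\cite{Yao}. It equals the
cardinality on finite sets. By additivity, a linear relation among indicator
functions gives the same relation among the values of $\mchi$. On locally
closed sets, $\mchi$ is the Euler characteristic for Borel-Moore homology, or
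equivalently for cohomology with compact supports~\cite[Ch.~11]{BCR}. Hence
Poincar\'e duality~\cite[Thm.~3.35]{Hat} gives
\begin{equation}\label{eq:duality}
 \mchi(U)=(-1)^n\chi(U)\qquad\mbox{for open semialgebraic $U\subseteq\R^n$.}
\end{equation}

We also use the following standard facts.
\begin{itemize}
\item A semialgebraic set has finitely many connected components, and these are
semialgebraic and path connected~\cite[Ch.~2]{BCR}.
\item (Curve selection~\cite[Prop.~8.1.13]{BCR}.) If $0$ lies in the closure of
a semialgebraic set $Y$, there is a real analytic curve $\beta$, defined near
$0$, with $\beta(0)=0$ and $\beta(\tau)\in Y$ for small $\tau>0$.
\item (Sard~\cite[\S2]{MilT}.) Almost every point is a regular value of a given
smooth map. Points outside the image count as regular values.
\item (Schwartz-Zippel~\cite{Sch,Zip}.) A nonzero polynomial of degree at most
$D$ vanishes on at most a fraction $D/N$ of the grid $\{0,\ldots,N-1\}^m$.
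\end{itemize}
All topological terms refer to the Euclidean topology.

\section{Averaging over a grid}\label{se:average}

\begin{definition}
Let $m,\delta\ge1$ and let $Q,g_1,\ldots,g_m\in\K[X_1,\ldots,X_m]$ have degree
at most $\delta$. Consider the map $G=(g_1/Q,\ldots,g_m/Q)$ on $\{Q\ne0\}$, its
Jacobian $J=\det DG$, and its set of \emph{regular points}
$\Omega=\{Q\ne0,\ J\ne0\}$. Together with a locally constant function
$w\colon\Omega\to\{-1,0,1\}$, we call $G$ a \emph{weighted map of degree
$\delta$}. Its \emph{fibre count} at $a\in\K^m$ is
$$
 \nu(a):=\sum_{x\in\Omega,\ G(x)=a}w(x).
$$
\end{definition}

The next lemma, which shows in particular that this sum is finite, contains all
the quantitative geometry that we need.

\begin{lemma}\label{le:fibre}
Put $E:=(2m(m+1)\delta)^m+1$.
\begin{description}
\item[(i)] Every $a\in\K^m$ has at most $E^m$ preimages in $\Omega$.
\item[(ii)] There is a nonzero polynomial $\Delta$ of degree at most $m(m+2)E$
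such that $\nu$ is locally constant on $\{\Delta\ne0\}$.
\end{description}
\end{lemma}

\begin{proof}
We may assume $\Omega\ne\emptyset$. Let $h$ be one of the $m+2$ functions
$$
 X_1,\ \ldots,\ X_m,\ 1/Q,\ 1/J .
$$
Write $h,G_1,\ldots,G_m$ as quotients $p_0/q_0,\ldots,p_m/q_m$ of polynomials of
degree at most $2m\delta$, with denominators that do not vanish on $\Omega$.
This is possible since $J=Q^{-2m}\det(Q\,\partial_jg_i-g_i\,\partial_jQ)$. The
$E^{m+1}$ polynomials
$$
 \prod_{i=0}^m p_i^{e_i}q_i^{E-1-e_i},\qquad 0\le e_0,\ldots,e_m<E,
$$
have degree less than $2m(m+1)\delta E$. They therefore lie in a space of
dimension at most $(2m(m+1)\delta E)^m<E^{m+1}$ and are linearly dependent.
Dividing a dependence by $\prod_iq_i^{E-1}$, we get a nonzero polynomial
$P_h(Y_1,\ldots,Y_m,T)$, of degree less than $E$ in each variable, such that
$$
 P_h(G(x),h(x))=0\qquad\mbox{for all $x\in\Omega$.}
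$$
Let $\Delta(Y)$ be the product of the leading coefficients of the $m+2$
polynomials $P_h$ with respect to~$T$. It is nonzero and has degree at most
$m(m+2)E$.

(i) If $\Delta(a)\ne0$, the $j$th coordinate of a regular preimage of $a$ is one
of the fewer than $E$ roots of $P_{X_j}(a,T)$. This gives the bound for
such~$a$. For arbitrary $a$, the inverse function theorem shows that any finite
set of regular preimages persists when $a$ is moved slightly, and we can move
$a$ into $\{\Delta\ne0\}$.

(ii) Let $V\subseteq\{\Delta\ne0\}$ be a compact ball. The roots of $P_h(a,T)$
are uniformly bounded for $a\in V$. So $X_1,\ldots,X_m,1/Q,1/J$ are all bounded
on $\Omega\cap G^{-1}(V)$, and this set is compact. Thus, over
$\{\Delta\ne0\}$, the restriction of $G$ to $\Omega$ is a proper local
homeomorphism, that is, a finite covering. Since $w$ is locally constant, so
is~$\nu$.
\end{proof}

\begin{proposition}\label{pro:average}
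Suppose that to each input $u$ we assign integers $m,\ell$ (in unary) and
$\delta$ (in binary), computable in polynomial time, and weighted maps
$(G_\iota,w_\iota)$ of degree $\delta$ on $\K^m$, indexed by
$\iota\in\{0,1\}^\ell$. Suppose that, given $(u,\iota,x)$, one can in
polynomial time decide whether $x\in\Omega_\iota$ and, if so, compute
$G_\iota(x)$ and $w_\iota(x)$.

Then there is a function in $\FCP{\K}$, with integer values of polynomial bit
size, that has the following property. Whenever $\nu:=\sum_\iota\nu_\iota$
takes a constant value $c$ on a dense subset of $\K^m$, its value at $u$
is~$c$.
\end{proposition}

\begin{proof}
Put $D:=2^\ell m(m+2)E^m$, let $N$ be the least power of two exceeding $4D^2$,
and let $\Gamma:=\{0,\ldots,N-1\}^m$. Note that $\log N$ is polynomially
bounded. By Lemma~\ref{le:fibre} we have $|\nu|\le D$ everywhere, and $\nu$ is
locally constant off the zeros of the polynomial
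$\Delta:=\prod_\iota\Delta_\iota$, which has degree at most $D$. If $\nu=c$ on
a dense set, then $|c|\le D$, and $\nu=c$ wherever $\Delta\ne0$. The
Schwartz-Zippel lemma gives
\begin{equation}\label{eq:mean}
 \Big|\,\frac1{N^m}\sum_{a\in\Gamma}\nu(a)-c\,\Big|
 \ \le\ 2D\cdot\frac DN\ <\ \frac12 .
\end{equation}

Let $C_\pm(u)$ be the number of triples $(\iota,a,x)$, with $a\in\Gamma$ written
in binary, such that $x\in\Omega_\iota$, $G_\iota(x)=a$, and
$w_\iota(x)=\pm1$. Both functions are in $\CP{\K}$, both are at most $DN^m$,
and $\sum_{a\in\Gamma}\nu(a)=C_+(u)-C_-(u)$. The algorithm queries these two
numbers and returns an integer nearest to $(C_+(u)-C_-(u))/N^m$.

For the rounding we need the binary digits of the two answers. Over $\R$ they
are found by comparisons. Over $\C$, the $j$th digit of an integer $z$ with
$0\le z<2^L$ is the number of $b\in\{0,1\}^L$ with $\sum_ib_i2^i=z$ and
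$b_j=1$, so it is obtained by another query to $\CP{\C}$.
\end{proof}

Observe that the algorithm never computes $\Delta$, nor does it find out which
grid points are generic.

\section{A lemma from differential topology}\label{se:top}

The Poincar\'e-Hopf theorem~\cite[\S6]{MilT} states that, for a vector field
with isolated zeros on a compact manifold $M$ which points outward along the
boundary, the indices of the zeros add up to $\chi(M)$. A zero $x$ of a field
$v$ is \emph{nondegenerate} if $\det Dv(x)\ne0$, and its index is then the sign
of this determinant. We use the following version for open sets.

\begin{lemma}\label{le:PH}
Let $U\subseteq\R^n$ be open and semialgebraic, let $\rho\colon U\to\R$ be
smooth with compact sublevel sets, and let $v\colon U\to\R^n$ be smooth with
only nondegenerate zeros. Assume that, for all $x$ outside some compact set
$C\subseteq U$, the closed segment from $\nabla\rho(x)$ to $v(x)$ does not
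contain~$0$. Then $v$ has finitely many zeros and
$$
 \mchi(U)=(-1)^n\sum_{v(x)=0}\sgn\det Dv(x).
$$
\end{lemma}

\begin{proof}
The zeros of $v$ are isolated and lie in $C$, so there are finitely many. Choose
$R$ with $C\subseteq\{\rho<R\}$. As $\rho$ has no critical points outside $C$,
the set $M:=\{\rho\le R\}$ is a compact manifold with boundary, and the flow of
$-\nabla\rho/\|\nabla\rho\|^2$ retracts $U$ onto $M$ by deformation. Take a
smooth $\theta\colon U\to[0,1]$ which is $0$ near $C$ and $1$ on $\partial M$.
The field $(1-\theta)v+\theta\nabla\rho$ has the same zeros and indices as $v$
and points outward along $\partial M$. So the sum of the indices is
$\chi(M)=\chi(U)$. Now apply~\eqref{eq:duality}.
\end{proof}

\section{Complexity of the geometric degree}\label{se:degree}

We consider the following problem over $\C$.

\begin{description}
\item{$\DEGREE$} ({\em Geometric degree})\quad
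For $f_1,\ldots,f_r\in\C[X_1,\ldots,X_n]$ with common zero set
$Z\subseteq\C^n$, compute $\deg Z$.
\end{description}

\begin{theorem}\label{th:degree}
$\DEGREE$ is complete in $\FCP{\C}$ for Turing reductions.
\end{theorem}

\subsection{Logarithmic derivatives}

If $q$ is a polynomial in one variable with $q(0)\ne0$, the equation
$tq'(t)/q(t)=a$ has, for generic $a$, as many solutions as $q$ has
\emph{distinct} roots, and all these solutions are simple. Logarithmic
derivatives thus remove multiplicities. Here is the statement in several
variables (cf.~\cite{FK,Huh}).

\begin{lemma}\label{le:complex}
Let $q$ be a complex polynomial in $k\ge1$ variables and
$U:=\{t\in\C^k\mid t_1\cdots t_k\,q(t)\ne0\}$. Define $L\colon U\to\C^k$ by
$L_j:=t_j\,\partial_jq/q$. Then almost every $a\in\C^k$ is a regular value of
$L$ and has exactly $(-1)^k\mchi(U)$ preimages.
\end{lemma}

\begin{proof}
Let $a$ be a regular value such that the imaginary parts of $a_1,\ldots,a_k$
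are linearly independent over $\Q$. This excludes only a null set. Put
$h_0:=1/(t_1\cdots t_k\,q)$ and $h_j:=t_j$ for $j\in[k]$. The function
$\rho:=\sum_{j=0}^k|h_j|^2$ has compact sublevel sets on $U$. Consider the forms
$$
 \eta:=2\sum_{j=0}^k\overline{h_j}\,dh_j,\qquad
 \omega:=\sum_{j=1}^k\frac{a_j-L_j}{t_j}\,dt_j
  =\frac{dh_0}{h_0}+\sum_{j=1}^k(a_j+1)\frac{dh_j}{h_j}.
$$
Identify a form $\sum_j\alpha_j\,dt_j$ with the vector field
$(\overline{\alpha_1},\ldots,\overline{\alpha_k})$ on $U\subseteq\R^{2k}$, which
is dual to its real part. Then $\eta$ corresponds to $\nabla\rho$, and $\omega$
corresponds to a field $v$ with zero set $L^{-1}(a)$. At a zero, $Dv$ is the
invertible complex linear map $-\mathrm{diag}(t_j^{-1})\,DL$ followed by
conjugation. Hence every zero is nondegenerate of index $(-1)^k$. The assertion
will follow from Lemma~\ref{le:PH} once we show that $\rho$ is bounded on the
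semialgebraic set
$$
 Y:=\{t\in U\mid (1-\theta)\eta+\theta\omega\mbox{ vanishes at $t$ for some }
  \theta\in[0,1]\}.
$$

Suppose it is not. Then $0$ lies in the closure of the image of $Y$ under
$(h_0,\ldots,h_k)/\rho$. Let $\beta$ be a curve in this image as provided by
curve selection. It comes from a curve $\gamma(\tau)$ in $Y$, defined for small
$\tau>0$, along which $(h_0,\ldots,h_k)=\beta/\|\beta\|^2$. So each
$h_j(\gamma(\tau))$ is a nonzero convergent Laurent series, say of order $e_j$,
and $e:=\min_je_j<0$. As $\tau\to0$ we have $\tau\,dh_j(\gamma')/h_j\to e_j$,
and $|h_j|^2/\rho\to0$ unless $e_j=e$. Therefore
$$
 \frac{\tau\,\eta(\gamma')}{\rho}\ \longrightarrow\ 2e<0,\qquad
 \tau\,\omega(\gamma')\ \longrightarrow\ c:=e_0+\sum_{j=1}^k(a_j+1)e_j .
$$
If $c$ is real, then $e_1=\cdots=e_k=0$ by the choice of $a$, and so $c=e<0$.
In any case, $2e$ and $c$ lie in a common open half plane of $\C$ whose boundary
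passes through~$0$. For small $\tau$ this half plane contains $\eta(\gamma')$
and $\omega(\gamma')$, so no convex combination of the two vanishes. This
contradicts $\gamma(\tau)\in Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:degree}}

We first prove membership. Replacing $Z$ by $Z\times\{0\}$, we may assume that
$Z\ne\C^n$. Let $\delta_0$ bound the degrees of the $f_i$, and fix $k\in[n]$.
We parametrize the affine maps $t\mapsto b+Bt$ from $\C^k$ to $\C^n$ by
$A=(b,B)\in\C^{n(k+1)}$. For $I\subseteq[r]$ put
$$
 q_I(t,A):=\prod_{i\in I}f_i(b+Bt),\qquad
 G_I(t,A):=\Big(\frac{t_1\,\partial_{t_1}q_I}{q_I},\ldots,
  \frac{t_k\,\partial_{t_k}q_I}{q_I},\ A\Big).
$$
With the denominator $Q_I:=t_1\cdots t_k\,q_I$ and the constant weight
$w_I:=(-1)^{k+|I|}$, this is a weighted map of degree $2r\delta_0+k+1$ on
$\C^{k+n(k+1)}$. The map and its Jacobian can be evaluated in polynomial time.
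So Proposition~\ref{pro:average} applies to the family $(G_I,w_I)$, with input
$(f_1,\ldots,f_r,k)$. Let $c_k$ be the integer that it returns.

Fix $A$, and consider the sets
$$
 U_I:=\{t\mid Q_I(t,A)\ne0\},\qquad
 Z_A:=\{t\in(\C\setminus\{0\})^k\mid b+Bt\in Z\}.
$$
Inclusion-exclusion gives $1_{Z_A}=\sum_I(-1)^{|I|}1_{U_I}$. The matrix $DG_I$
is block triangular, so $(t,A)$ is a regular point of $G_I$ exactly when $t$ is
a regular point of the map $L$ attached to $q_I(\cdot,A)$. By
Lemma~\ref{le:complex}, for almost all $a\in\C^k$ the total fibre count is
$$
 \nu(a,A)=\sum_{I\subseteq[r]}(-1)^{|I|}\mchi(U_I)=\mchi(Z_A).
$$

If $Z$ is empty, it follows that all $c_k$ vanish. Otherwise let $d:=\dim Z$,
let $k\le n-d$, and let $A$ be generic. Then $A$ is injective and its image is
a generic affine subspace of dimension $k$. The hyperplanes $t_j=0$ are mapped
to generic affine subspaces of dimension $k-1$, which miss $Z$. By
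\S\ref{se:sets}, the set $Z_A$ is empty if $k<n-d$ and has $\deg Z$ points if
$k=n-d$. In either case $\nu$ is constant on a dense set of pairs $(a,A)$, and
we obtain
$$
 c_1=\cdots=c_{n-d-1}=0,\qquad c_{n-d}=\deg Z>0 .
$$
The algorithm computes $c_1,\ldots,c_n$ and returns the first nonzero term, or
$0$ if there is none.

For hardness, Lemma~\ref{le:cook} reduces us to finding the cardinality of an
algebraic set $Z\subseteq\C^n$ given by $f_1,\ldots,f_r$. The polynomials
$$
 (1-X_0)f_i\quad(i\in[r]),\qquad X_0X_j\quad(j\in[n]),\qquad X_0(1-X_0)
$$
define the disjoint union $Z'$ of a copy of $Z$ and one point. If $Z$ is
finite, then $\deg Z=|Z|$ and $\deg Z'=\deg Z+1$. If $Z$ is infinite, then
$\deg Z'=\deg Z$, because only components of maximal dimension count. So two
calls to $\DEGREE$ determine $|Z|\in\N\cup\{\infty\}$.
\hfill$\Box$

\section{Complexity of the Euler characteristic}\label{se:euler}

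We now turn to the following problem over $\R$.

\begin{description}
\item{$\MEULER$} ({\em Modified Euler characteristic})\quad
For $S\subseteq\R^n$ presented as a finite union of basic semialgebraic sets,
report whether $S=\emptyset$, and otherwise compute $\mchi(S)$.
\end{description}

\begin{theorem}\label{th:euler}
$\MEULER$ is complete in $\FCP{\R}$ for Turing reductions.
\end{theorem}

\subsection{The case of an open set}

\begin{lemma}\label{le:real}
Let $q\in\R[X_1,\ldots,X_n]$ and let $U$ be a union of connected components of
$\{q\ne0\}$. If $a$ is a regular value of $G(x):=x-\nabla q(x)/q(x)$, then
$$
 \mchi(U)=(-1)^n\sum_{x\in U,\ G(x)=a}\sgn\det DG(x).
$$
\end{lemma}

\begin{proof}
The function $\rho(x):=\frac12\|x-a\|^2-\log|q(x)|$ on $U$ tends to $+\infty$
both when $\|x\|\to\infty$ and when $x$ approaches the boundary of $U$, where
$q$ vanishes. So its sublevel sets are compact. Its gradient is $G-a$, whose
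zeros are nondegenerate, and finite in number by Lemma~\ref{le:fibre}(i). Apply
Lemma~\ref{le:PH} with $v=\nabla\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:euler}}

We first prove membership. The number of points of $S$ is a function in
$\CP{\R}$, so one query decides emptiness. Let $f_1,\ldots,f_r$ be all the
polynomials in the description of $S$, and let $\delta_0$ bound their degrees.
Let $\Sigma\subseteq\{-1,0,1\}^r$ be the set of sign vectors which satisfy this
description as a Boolean formula. Membership in $\Sigma$ is decidable in
polynomial time.

Consider the $4^r$ pairs $\iota=(\sigma,I)$ with $\sigma\in\{-1,0,1\}^r$ and
$I\subseteq\{i\mid\sigma_i=0\}$, and put
$$
 q_\iota:=\prod_{\sigma_i\ne0}f_i\ \prod_{i\in I}f_i,\qquad
 U_\iota:=\{x\mid q_\iota(x)\ne0,\ \sgn f_i(x)=\sigma_i
   \mbox{ whenever }\sigma_i\ne0\}.
$$
The set $U_\iota$ is a union of connected components of $\{q_\iota\ne0\}$. Split
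$S$ according to the signs of the $f_i$, and expand each factor
$1_{\{f_i=0\}}=1-1_{\{f_i\ne0\}}$. This gives
\begin{equation}\label{eq:incl}
 1_S=\sum_{\iota=(\sigma,I),\ \sigma\in\Sigma}(-1)^{|I|}\,1_{U_\iota}.
\end{equation}
Let $G_\iota(x):=x-\nabla q_\iota(x)/q_\iota(x)$, with denominator $q_\iota$.
On its regular points define
$$
 w_\iota(x):=\begin{cases}
  (-1)^{n+|I|}\sgn\det DG_\iota(x)&\mbox{if $\sigma\in\Sigma$ and $x\in U_\iota$,}\\
  0&\mbox{otherwise.}\end{cases}
$$
These are weighted maps of degree $r\delta_0+1$ on $\R^n$, and they can be
evaluated in polynomial time. Almost every $a$ is a regular value of all of
them. For such $a$, Lemma~\ref{le:real} and~\eqref{eq:incl} show that
$\sum_\iota\nu_\iota(a)=\mchi(S)$. By Proposition~\ref{pro:average}, the
integer $\mchi(S)$ has polynomial bit size and can be computed in $\FCP{\R}$.

For hardness, Lemma~\ref{le:cook} reduces us to finding the cardinality of a
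basic semialgebraic set $S$. Query $M:=\mchi(S)$, reading the answer ``empty''
as $0$ here and below. If $S$ is finite then $|S|=M$, so it remains to decide
finiteness. Call an integer $\lambda\ge0$ a \emph{ratio} of $S$ if there are
$x,y,z\in S$ with
\begin{equation}\label{eq:ratio}
 \|y-x\|^2>0,\qquad \|z-x\|^2=\lambda\,\|y-x\|^2 .
\end{equation}
If $S$ is infinite, it contains a nonconstant path. The squared distances from
its starting point $x$ fill an interval $[0,R]$ with $R>0$, and so \emph{every}
$\lambda\ge0$ is a ratio. If $S$ is finite, we can find a nonratio by
bisection, as follows.

Let $\ell\ge0$ be minimal with $2^\ell>|M|^3$. It is polynomially bounded. For
a bit string $\pi$ of length at most $\ell$, let $W_\pi$ be the set of
$(x,y,z,b)\in S^3\times\{0,1\}^\ell$ such that $b$ begins with $\pi$
and~\eqref{eq:ratio} holds for $\lambda=\sum_{i=1}^{\ell}b_i2^{i-1}$. This is a
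basic semialgebraic set, and its description is computable in polynomial time.
Starting from the empty string, extend $\pi$ by one bit $\ell$ times. Each time,
choose the extension $\pi'\in\{\pi0,\pi1\}$ with the smaller value of
$\mchi(W_{\pi'})$, breaking ties arbitrarily. Finally, ask the oracle whether
$W_\pi$ is empty.

If $S$ is finite, then $\mchi$ counts points on all these sets. The initial set
has at most $M^3<2^\ell$ points, since $(x,y,z)$ determines $b$, and each step
at least halves the number of points. So the final set is empty. If $S$ is
infinite, the final set is nonempty whichever string was chosen. We return $M$
in the first case and $\infty$ in the second.
\hfill$\Box$

\section{Completeness results in the Turing model}\label{se:turing}

Following~\cite{BC}, let $\mathsf{GCC}$ and $\mathsf{GCR}$ consist of the
restrictions to binary inputs of those functions in $\CP{\C}$ and $\CP{\R}$,
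respectively, whose machines use no constants other than $0$ and $1$.

\begin{theorem}
For polynomials with integer coefficients written in binary, $\DEGREE$ is
complete in $\mathsf{FP}^{\mathsf{GCC}}$ and $\MEULER$ is complete in
$\mathsf{FP}^{\mathsf{GCR}}$, with respect to Turing reductions.
\end{theorem}

\begin{proof}
The counting machines in the two membership proofs use only the constants $0$
and $1$, and they can decode binary coefficients. Outside the oracle calls, the
algorithms handle only integers of polynomial bit size. For a machine with
constants $0,1$ and a binary input, Lemma~\ref{le:cook} produces integer
polynomials in polynomial time on a Turing machine. The same is then true of
the descriptions of $Z'$ and $W_\pi$.
\end{proof}

\section{Final remarks}

\begin{remark}
The membership proofs use the input polynomials only through a degree bound and
through their values and derivatives. They use the description of $S$ only
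through a test for $\Sigma$. Hence they apply verbatim to polynomials given by
division-free straight-line programs, and to sets given by arbitrary Boolean
circuits in sign conditions.
\end{remark}

\begin{remark}
The algorithm for $\mchi(S)$ makes just two queries to $\CP{\R}$, and neither
depends on the answer to the other. The algorithm for the degree also finds the
dimension: if $c_k$ is the first nonzero term, then $\dim Z=n-k$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGOS} R.~Andrews, A.~Garg, R.~Oliveira, and \'E.~Schost.
Some algebraic and geometric computations in CH via Chow forms.
arXiv:2611.05289, 2026.

\bibitem{AGS} R.~Andrews, A.~Garg, and \'E.~Schost.
Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904, 2026.

\bibitem{BCSS} L.~Blum, F.~Cucker, M.~Shub, and S.~Smale.
{\em Complexity and Real Computation}. Springer, 1998.

\bibitem{BSS} L.~Blum, M.~Shub, and S.~Smale.
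On a theory of computation and complexity over the real numbers.
{\em Bull. Amer. Math. Soc.}, 21:1--46, 1989.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy.
{\em Real Algebraic Geometry}. Springer, 1998.

\bibitem{BSW} P.~Breiding, B.~Sturmfels, and K.~Wang.
Computing arrangements of hypersurfaces. arXiv:2409.09622, 2024.

\bibitem{BC} P.~B\"urgisser and F.~Cucker.
Counting complexity classes for numeric computations II: algebraic and
semialgebraic sets. {\em J. Complexity}, 22:147--191, 2006. arXiv:cs/0312007.

\bibitem{BCL} P.~B\"urgisser, F.~Cucker, and M.~Lotz.
Counting complexity classes for numeric computations III: complex projective
sets. {\em Found. Comput. Math.}, 5:351--387, 2005.

\bibitem{BL} P.~B\"urgisser and M.~Lotz.
The complexity of computing the Hilbert polynomial of smooth equidimensional
complex projective varieties. {\em Found. Comput. Math.}, 7, 2007.
arXiv:cs/0502044.

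\bibitem{CHHS} J.~Cummings, J.~D.~Hauenstein, H.~Hong, and C.~D.~Smyth.
Smooth connectivity in real algebraic varieties. arXiv:2405.18578, 2024.

\bibitem{FK} J.~Franecki and M.~Kapranov.
The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves
on semiabelian varieties. {\em Duke Math. J.}, 104:171--180, 2000.

\bibitem{Gill} J.~Gill.
Computational complexity of probabilistic Turing machines.
{\em SIAM J. Comput.}, 6:675--695, 1977.

\bibitem{Hat} A.~Hatcher. {\em Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{HY} R.~Hodges and H.~Yin.
A Schubert sandwich: \#P-hardness and conditional completeness.
arXiv:2612.11453, 2026.

\bibitem{Huh} J.~Huh.
The maximum likelihood degree of a very affine variety.
{\em Compos. Math.}, 149:1245--1266, 2013.

\bibitem{Koi97} P.~Koiran.
Randomized and deterministic algorithms for the dimension of algebraic
varieties. In {\em Proc. 38th FOCS}, pages 36--45, 1997.

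\bibitem{Koi99} P.~Koiran.
The real dimension problem is $\mathrm{NP}_{\R}$-complete.
{\em J. Complexity}, 15:227--238, 1999.

\bibitem{Meer} K.~Meer. Counting problems over the reals.
{\em Theoret. Comput. Sci.}, 242:41--58, 2000.

\bibitem{Mei} A.~Meiburg. $\exists\R\subseteq\mathsf{CH}$.
arXiv:2610.10514, 2026.

\bibitem{MilT} J.~Milnor. {\em Topology from the Differentiable Viewpoint}.
University Press of Virginia, 1965.

\bibitem{MilS} J.~Milnor. {\em Singular Points of Complex Hypersurfaces}.
Princeton University Press, 1968.

\bibitem{Mum} D.~Mumford.
{\em Algebraic Geometry I: Complex Projective Varieties}. Springer, 1976.

\bibitem{OT} P.~Orlik and H.~Terao.
The number of critical points of a product of powers of linear functions.
{\em Invent. Math.}, 120:1--14, 1995.

\bibitem{Per} O.~Perron. {\em Algebra I: Die Grundlagen}. de Gruyter, 1927.

\bibitem{Ren} J.~Renegar.
On the computational complexity and geometry of the first-order theory of the
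reals, I--III. {\em J. Symbolic Comput.}, 13:255--352, 1992.

\bibitem{Sch} J.~T.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
{\em J. ACM}, 27:701--717, 1980.

\bibitem{Sil} R.~Silvotti. On a conjecture of Varchenko.
{\em Invent. Math.}, 126:235--248, 1996.

\bibitem{Yao} A.~C.~Yao. Algebraic decision trees and Euler characteristics.
In {\em Proc. 33rd FOCS}, 1992.

\bibitem{Zip} R.~Zippel. Probabilistic algorithms for sparse polynomials.
In {\em Proc. EUROSAM '79}, LNCS 72, pages 216--226, 1979.

\end{thebibliography}
}

\end{document}
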